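# Removing the signal norm from the matrix uncertainty selector: minimax rates for sparse regression with missing covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The error bound for the Compensated MU selector of Rosenbaum and Tsybakov grows with the $\ell_1$ norm of the regression vector. Later work reduced this to the $\ell_2$ norm. We show that in their main example, where design entries are missing independently with probability $\pi$, the norm can be removed. Above an explicit sample size, the minimax squared error over all $s$-sparse vectors is of order
$$\frac{\sigma^2\,(s+m\log(ep/m))}{n(1-\pi)^s},\qquad m=\min(s,\lfloor 1/\pi\rfloor).$$
A short sequence of convex programs attains this rate. At these sample sizes we also determine the minimax rate for every signal-to-noise ratio and every $\pi\in(0,1)$. For additive design noise, we close the logarithmic gap in the bounds of Belloni, Rosenbaum and Tsybakov.

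## 1. The problem and previous results

Let $y=X\theta+\xi$, where $X$ is $n\times p$ and $\theta$ has at most $s$ nonzero entries. Rosenbaum and Tsybakov [RT] estimate $\theta$ from $y$ and $Z=X+\Xi$.

Their main example is the **missing-data model**. One observes $y$, a mask $\eta$, and the products $\eta_{ij}X_{ij}$. The $\eta_{ij}$ are i.i.d. Bernoulli variables with mean $\rho=1-\pi\in(0,1)$, independent of $(X,\xi)$. Unequal missing probabilities reduce to this case, with $\pi=\max_j\pi_j$, by erasing further entries at random.

Put $\Psi=X^TX/n$ and $C_J=\{\Delta:|\Delta_{J^c}|_1\le|\Delta_J|_1\}$. The sensitivities $\kappa_q(s)$ and $\kappa_j^*(s)$ are the largest constants such that
$$|\Psi\Delta|_\infty\ge\kappa_q(s)|\Delta|_q,\qquad |\Psi\Delta|_\infty\ge\kappa_j^*(s)|\Delta_j|$$
for all $\Delta\in C_J$ with $|J|\le s$. Theorem 1 of [RT] states that, with high probability, for all $1\le q\le\infty$ and all $j$,
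$$|\hat\theta-\theta|_q\le\frac{\nu}{\kappa_q(s)},\quad |\hat\theta_j-\theta_j|\le\frac{\nu}{\kappa_j^*(s)},\quad \frac{|X(\hat\theta-\theta)|_2^2}{n}\le\min\Big\{\frac{\nu^2}{\kappa_1(s)},2\nu|\theta|_1\Big\}.\tag{1}$$
For subgaussian noise, $\nu$ is of order $(\sigma+|\theta|_1)\sqrt{\log p/n}$, where $\sigma$ is the scale of $\xi$.

The best later results known to us are as follows. Here $B$ bounds $|\theta|_2$.

* Loh and Wainwright [LW] and Chen and Caramanis [CC] replaced $|\theta|_1$ by $|\theta|_2$ for random designs. Belloni, Rosenbaum and Tsybakov [BRT] did so for fixed designs when $n\gtrsim s^2\log p$. For additive Gaussian noise, they proved a lower bound of the same form with $\log(p/s)$ in place of $\log p$.
* For missing data with unknown covariance, Wang, Wang, Balakrishnan and Singh [WWBS] obtained
$$|\hat\theta-\theta|_2^2\lesssim\Big(\frac{\sigma^2}{\rho}+\frac{B^2}{\rho^2}\Big)\frac{s\log p}{n}.\tag{2}$$
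Their lower bound is of order $\min\{\sigma^2+\pi B^2,e^{c\pi s}\sigma^2\}\,s\log(p/s)/(\rho n)$, for a small constant $c$.
* Chandrasekher, El Alaoui and Montanari [CEM] obtained $(\sigma^2+\pi B^2)s\log p/n$ for fixed $\rho$, when the conditional means of the missing entries are known.
* Risebrow and Berrett [RB] proved that (2) is the minimax rate when $B\lesssim\sigma$ and $1<s^2\lesssim p$.

All these upper bounds diverge as $B\to\infty$, and none vanishes when $\sigma=0$. It is remarked in [WWBS] that complete-case analysis should give a bound free of $B$. However, only about $n\rho^p$ rows are complete. About $n\rho^s$ rows are complete on the support, but the support is unknown and need not be recoverable. Treating the other rows as outliers gives sign recovery when they form a small enough fraction of the sample and all nonzero coefficients are large [DBJSS].

## 2. New results

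**Conventions.** A variable $W$ is *$a$-subgaussian* if $(E|W|^\ell)^{1/\ell}\le a\sqrt\ell$ for all $\ell\ge2$. A vector is $a$-subgaussian if all its unit projections are.

The $\xi_i$ are independent, centered, $\sigma$-subgaussian and independent of $X$. The values $\sigma>0$ and $\pi$ are known, and $t\ge1$ is a confidence parameter. We fix a set $S\supseteq\operatorname{supp}\theta$ with $|S|=s$.

Let $\mathrm{top}_h(\beta)$ index the $h$ largest entries of $\beta$ in absolute value, with ties broken by index. Let $T_h(\beta)$ be the $\ell_2$ norm of the remaining entries. It is the distance from $\beta$ to the $h$-sparse vectors, so it is 1-Lipschitz.

Theorems 1–3 and Corollary 4 concern the missing-data model.

### Fixed design

**Theorem 1.** Let $X$ be deterministic with $|X_{ij}|\le1$. Fix $0\le h\le s$ and put
$$\mu=C_0\sqrt{\frac{t+\log p}{n\rho^{h+3}}},$$
where $C_0$ is a large absolute constant. Suppose $16\sqrt{h+1}\,\mu\le\kappa_1(s)$. Then, with probability at least $1-e^{-t}$, the estimator of Section 4 satisfies (1) with
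$$\nu=12\mu\,(\sigma+T_h(\theta)).$$

The $h$ largest coefficients have dropped out of the bound, and **for $h=s$ the value of $\nu$ does not depend on $\theta$**. For fixed $\rho$, the case $h=0$ gives the rate of [BRT], under their sample-size condition when $\kappa_1(s)\asymp1/s$. The estimator solves only linear programs.

### Random design

Put $m=\min(s,\lfloor1/\pi\rfloor)$ and
$$d_k=st+k\log(ep/k),\qquad \tau^2(B)=\frac{\sigma^2}{\rho}+\frac{\pi B^2}{\rho^2}.$$
For $1\le k\le s$, the sequence $d_k$ increases and $d_k/k$ decreases. Since $\pi\le1/m$, we have $\rho^{m-1}\ge1/e$.

The central rate is
$$\psi^2(B)=\max_{1\le k\le s}\ \frac{d_k}{n}\,\min\Big\{\tau^2(B),\ \frac{\sigma^2}{\rho^{\,s-k+1}}\Big\}.\tag{3}$$
The $k$th term corresponds to $s-k$ large coefficients and $k$ small ones. For $\mathcal K\subset\{1,\dots,s\}$, define $\psi_{\mathcal K}$ by replacing the minimum in (3) by $\tau^2(B)$ when $k\in\mathcal K$.

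**Theorem 2.** Let the rows of $X$ be i.i.d. and $K$-subgaussian, with unknown second-moment matrix $\Sigma\succeq\kappa I$. There are $c_0,C>0$, depending only on $K$ and $\kappa$, with the following property. Suppose $d_s\le c_0n\rho^2$, and put
$$\mathcal K^+=\{k:d_k>c_0n\rho^{s-k+2}\}.$$
With probability at least $1-Ce^{-t}$, the estimator of Section 5 satisfies
$$|\hat\theta-\theta|_2\le C\,\psi_{\mathcal K^+}(|\theta|_2).\tag{4}$$
On the same event, for every $0\le h\le s$ with $d_s\le c_0n\rho^{h+2}$,
$$|\hat\theta-\theta|_2^2\le \frac{Cd_s}{n\rho^{h+2}}\big(\rho\sigma^2+T_h(\theta)^2\big).\tag{5}$$

This estimator uses $s$, $K$ and $\kappa$. It needs no bound on $|\theta|_2$ and no lower bound on the nonzero coefficients. For fixed $t$, the square of (4) is never larger than (2), up to a constant.

### Optimality

Consider all models in which the rows are i.i.d. $N(0,\Sigma)$ with $\frac12I\preceq\Sigma\preceq2I$, the noise is $N(0,\sigma^2)$, and $\theta$ is $s$-sparse with $|\theta|_2\le B$. We allow $B=\infty$. Let $\mathcal R(B)$ be the infimum of the $r$ for which some estimator satisfies $P(|\hat\theta-\theta|_2>r)\le1/4$ in all these models.

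In the next two statements, $t$ is an absolute constant for which the failure probability in Theorem 2 is at most $1/4$.

**Theorem 3.** Let $p\ge2s$ and $\mathcal K^-=\{k:n\rho^{s-k}\le1/10\}$. For all $n,\pi,\sigma,B$,
$$\mathcal R(B)\ge c\min\{B,\psi_{\mathcal K^-}(B)\},$$
where $c>0$ is absolute. Moreover, $\mathcal R(\infty)=\infty$ if $n\rho^s\le s/2$.

**Corollary 4.** Let $p\ge2s$ and $d_s\le c_0n\rho^2$. Then $\mathcal R(B)\asymp\min\{B,\psi(B)\}$, with absolute constants, in each of these cases:

1. $2d_m\le c_0n\rho^{s+1}$, with $B$ and $\sigma$ arbitrary;
2. $\psi^2(B)\le c_0\rho\sigma^2$;
3. $\tau^2(B)\le\sigma^2\rho^{-\lfloor s/2\rfloor-1}$.

In case 1,
$$\mathcal R(\infty)^2\asymp\frac{\sigma^2(s+m\log(ep/m))}{n\rho^s}.\tag{6}$$
In case 3, and also when $n\rho^{\lfloor s/2\rfloor}\le1/10$,
$$\mathcal R(B)^2\asymp\min\Big\{B^2,\ \tau^2(B)\frac{s\log(ep/s)}{n}\Big\}.\tag{7}$$

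For $s\ge2$, case 3 contains the regime $B\le\sigma$ treated in [RB]. If $\pi\le\min(1/2,1/s)$, then (6) is the rate with no missing data.

For fixed $\pi$, (6) becomes $\sigma^2(s+\log p)/(n\rho^s)$, so the usual product $s\log p$ is replaced by a sum. If also $\log p\lesssim s$, the sample size at which norm-free estimation becomes possible is of exact order $s\rho^{-s}$.

Under the hypotheses of the corollary, we leave the rate undetermined only when both $\rho^{-\lfloor s/2\rfloor}\lesssim n\lesssim d_m\rho^{-s-1}$ and $\rho\sigma^2\lesssim\psi^2(B)$.

### Additive noise

For general $\Xi$ the norm cannot be removed [BRT, Theorem 3], but the logarithm can be sharpened.

**Theorem 5.** Let $Z=X+\Xi$, and assume the following.

* $X$ is deterministic, $\max_j\Psi_{jj}\le K^2$, and $\Delta^T\Psi\Delta\ge\kappa|\Delta|_2^2$ on every $C_J$ with $|J|\le s$.
* The rows of $\Xi$ are independent, centered and $K$-subgaussian. They have uncorrelated coordinates and are independent of $\xi$.
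* The variances $\sigma_j^2=n^{-1}\sum_iE\Xi_{ij}^2$ have estimators with $\max_j|\hat\sigma_j^2-\sigma_j^2|\le K\sqrt{(t+\log p)/n}$, with probability at least $1-e^{-t}$.

There is $C=C(K,\kappa)$ such that, if $n\ge Cs^2(t+\log p)$, the estimator of Section 7 satisfies, with probability at least $1-Ce^{-t}$,
$$|\hat\theta-\theta|_q\le Cs^{1/q}(\sigma+|\theta|_2)\sqrt{\frac{t+\log(ep/s)}{n}},\qquad1\le q\le2.$$

For $p\ge 2s$ this matches the lower bound of [BRT].

**Borrowed ideas.** Sorting the score to obtain $\log(ep/s)$ follows [BLT]. Geometrically decreasing thresholds, and the absence of a logarithmic cost for large coefficients, appear for complete data in [N]. The block decomposition is from [CT]. Perturbing $\Sigma$ together with $\theta$ in lower bounds follows [WWBS, RB].

## 3. Compensation on partially complete rows

For $J\subset[p]$, put $w_i(J)=\prod_{j\in J}(\eta_{ij}/\rho)$, so that $Ew_i(J)^\ell=\rho^{-|J|(\ell-1)}$. For $D\subset[p]$, define the observable statistics
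$$\Gamma^D_{jj'}=\frac1n\sum_iw_i(D\cup\{j,j'\})X_{ij}X_{ij'},\qquad \gamma^D_j=\frac1n\sum_iw_i(D\cup\{j\})X_{ij}y_i.$$
They use only the rows that are complete on $D$, and $E[\Gamma^D\mid X]=\Psi$. For $D=\emptyset$ they are the compensated statistics of [RT].

The score $g^D=\gamma^D-\Gamma^D\theta$ is
$$g^D_j=\frac1n\sum_iw_i(D\cup\{j\})X_{ij}\Big(\xi_i+\sum_{j'\notin D\cup\{j\}}(1-\eta_{ij'}/\rho)X_{ij'}\theta_{j'}\Big).\tag{8}$$
It is centered and **does not involve $\theta_D$**. Our estimators repeatedly take $D$ to be the largest coordinates of the current estimate.

We use Bernstein's inequality [BLM, Theorem 2.10] in the following form. Let $W_1,\dots,W_n$ be independent, with $E|W_i|^\ell\le\alpha(a\ell)^\ell\rho^{-j(\ell-1)}$ for all integers $\ell\ge2$. Then, with probability at least $1-2e^{-u}$,
$$\Big|\frac1n\sum_i(W_i-EW_i)\Big|\le Ca\Big(\sqrt{\frac{\alpha u}{n\rho^j}}+\frac{u}{n\rho^j}\Big).\tag{9}$$

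**Lemma 1.** Let $(g_j)_{j\in J}$ be arbitrarily dependent random variables. Put $u_l=t+2\log(e|J|/l)$ and $\phi(u)=a_1u+a_2u^2$ with $a_1,a_2\ge0$. Suppose $P(g_j^2>\phi(u))\le6e^{-u}$ for all $j$ and $1\le u\le u_1$. Then, with probability at least $1-12e^{-t}$, for every $L\le|J|$ the sum of the $L$ largest $g_j^2$ is at most $20L\phi(u_L)$.

*Proof.* Let $g_{(l)}^2$ be the $l$th largest value. Markov's inequality for the number of exceedances gives
$$P\big(g_{(l)}^2>\phi(u_l)\big)\le6(|J|/l)e^{-u_l}\le6e^{-t}l/|J|.$$
Sum over the powers of two $l\le|J|$. Outside the union of these events, monotonicity gives $g_{(l)}^2\le4\phi(u_l)$ for every $l$. Finally, for $l\le L$ we have $u_l\le u_L(1+\log(L/l))$, and $\sum_{l\le L}(1+\log(L/l))^2\le5L$. ∎

## 4. Proof of Theorem 1

**The estimator.** Split the rows into $I_1,I_2$ by independent fair coins. For $a=1,2$, define $\Gamma^{D,a},\gamma^{D,a},g^{D,a}$ with $\frac2n\sum_{i\in I_a}$ in place of $\frac1n\sum_i$. Put $\mu_1=\sqrt{h+1}\,\mu$ and $\mu_2=\mu$.

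Let $\mathrm{DS}_a(D,b)$ minimize $|\beta|_1$ subject to
$$|\gamma^{D,a}-\Gamma^{D,a}\beta|_\infty\le\mu_ab.$$
Set it to $0$ if the program is infeasible.

Start from $\beta^0=0$ and $b_0=\sigma+|\gamma^{\emptyset,1}|_\infty/\mu_1$, and put $L=\lceil\log_2(b_0/\sigma)\rceil$. For $l=0,\dots,L$, set
$$D_l=\mathrm{top}_h(\beta^l),\qquad b_{l+1}=\sigma+T_h(\beta^l)+b_l/4,\qquad\beta^{l+1}=\mathrm{DS}_1(D_l,b_{l+1}).$$
Output $\hat\theta=\mathrm{DS}_2(D_L,b_{L+1})$.

**Concentration.** We claim that, with probability at least $1-e^{-t}$,
$$|\Gamma^{D,a}-\Psi|_\infty\le\mu_a,\qquad|g^{D,a}|_\infty\le\mu_a(\sigma+|\theta_{D^c}|_2)\tag{10}$$
holds for $a=1$ and all $|D|\le h$, and for $a=2$ and $D=D_L$. The matrix norm is entrywise.

By Hoeffding's inequality over the split, the two matrices with entries $\frac2n\sum_{I_a}X_{ij}X_{ij'}$ are within $\mu/2$ of $\Psi$, except with probability $e^{-t}/3$. Condition on the split and fix $D$ with $|D|\le h$.

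The summands of $\Gamma^{D,a}_{jj'}$ have $\ell$th moments at most $2^\ell\rho^{-(h+2)(\ell-1)}$. The bracket in (8) is centered and independent of the weight in front of it. By Hoeffding's lemma it is $C(\sigma+|\theta_{D^c}|_2)/\rho$-subgaussian.

So, for $u\le n\rho^{h+3}$, (9) bounds the deviation of each entry of $\Gamma^{D,a}$ by $C\sqrt{u/(n\rho^{h+3})}$. It bounds each entry of $g^{D,a}$ by the same quantity times $\sigma+|\theta_{D^c}|_2$.

For $a=1$, take $u=C(h+1)(t+\log p)$ and a union bound over the entries and over $D$. For $a=2$, condition also on the rows in $I_1$, which fixes $D_L$, and take $u=C(t+\log p)$. Both choices of $u$ are allowed because $\mu_1\le\kappa_1(s)\le1$ and $C_0$ is large. This proves (10).

**One step.** Suppose (10) holds for $(D,a)$ and $b\ge\sigma+|\theta_{D^c}|_2$. Then $\theta$ is feasible, so $\Delta=\mathrm{DS}_a(D,b)-\theta$ lies in $C_S$. Hence
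$$|\Psi\Delta|_\infty\le2\mu_ab+\mu_a|\Delta|_1\le2\mu_ab+\tfrac1{16}|\Psi\Delta|_\infty.$$
Therefore
$$|\Psi\Delta|_\infty\le4\mu_ab,\qquad|\Delta|_2\le|\Delta|_1\le b/4.\tag{11}$$

**Induction.** We show that $|\beta^l-\theta|_2\le b_l/4$. Since $\theta\in C_S$,
$$16\mu_1|\theta|_1\le|\Psi\theta|_\infty\le|\gamma^{\emptyset,1}|_\infty+\mu_1\sigma+2\mu_1|\theta|_1,$$
which gives the case $l=0$. Given the claim for $l$, the triangle inequality yields
$$\sigma+|\theta_{D_l^c}|_2\le b_{l+1}\le\sigma+T_h(\theta)+b_l/2.\tag{12}$$
The left inequality and (11) give the claim for $l+1$. Iterating the right inequality gives $b_{L+1}\le3(\sigma+T_h(\theta))$.

By (11) with $a=2$, the error $\Delta=\hat\theta-\theta\in C_S$ satisfies $|\Psi\Delta|_\infty\le\nu$. This gives the first two bounds in (1). The third follows from $\Delta^T\Psi\Delta\le\nu|\Delta|_1$ and $|\Delta|_1\le\min\{\nu/\kappa_1(s),2|\theta|_1\}$. ∎

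## 5. Proof of Theorem 2

In this section, constants depend only on $K$ and $\kappa$.

### 5.1 Concentration

**Lemma 2.** Fix $D$ with $|D|=h$, unit vectors $v,v'$, and $u\ge1$ such that $z=u/(n\rho^{h+2})\le1$. With probability at least $1-6e^{-u}$,
$$|v^T(\Gamma^D-\Sigma)v'|\le C\sqrt z,\qquad(v^Tg^D)^2\le Cz\big(\rho\sigma^2+(\pi+z)|\theta_{D^c}|_2^2\big).$$
If $v,v',\theta$ are supported in $D$, the same holds with $z=u/(n\rho^{h+1})$.

*Proof.* Consider one row $x$ and drop the row index. Put $w=w(D)$. Let $a_j=1$ for $j\in D$ and $a_j=\eta_j/\rho$ otherwise. Then $w,a,x,\xi$ are independent.

Write $\circ$ for the entrywise product, and put $Q(f,f')=\sum_{j\ne j'}f_jf'_{j'}x_jx_{j'}$. The summands of $v^T\Gamma^Dv'$ and $v^Tg^D$ are, respectively,
$$w\Big[Q(a\circ v,a\circ v')+\sum_ja_jv_jv_j'x_j^2\Big]\quad\text{and}\quad w\langle a\circ v,x\rangle\xi+w\,Q\big(a\circ v,(1-a)\circ\theta\big).\tag{13}$$

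For a uniformly random subset $J\subset[p]$, we have $Q(f,f')=4E_J\langle f_J,x\rangle\langle f'_{J^c},x\rangle$. If $f_j$ and $f'_j$ depend only on $a_j$, then $f_J$ and $f'_{J^c}$ are independent for each $J$. Jensen's inequality and Cauchy–Schwarz in $x$ therefore give
$$E|Q(f,f')|^\ell\le(8K^2\ell)^\ell\,E|f|_2^\ell\,E|f'|_2^\ell.$$

Put $b=|\theta_{D^c}|_2$. We have $|a\circ v|_2\le1/\rho$ and $E|a\circ v|_2^2\le1/\rho$. Likewise $|(1-a)\circ\theta|_2\le b/\rho$ and $E|(1-a)\circ\theta|_2^2=\pi b^2/\rho$. Hence
$$E|a\circ v|_2^\ell\le\rho^{-(\ell-1)},\qquad E|(1-a)\circ\theta|_2^\ell\le\pi b^\ell\rho^{-(\ell-1)}.$$
By Minkowski's inequality, the diagonal sum in (13) has $\ell$th absolute moment at most $(2K^2\ell)^\ell\rho^{-(\ell-1)}$.

The three terms in (13) thus have $\ell$th absolute moments at most
$$(C\ell)^\ell\rho^{-(h+2)(\ell-1)},\qquad(C\sigma\ell)^\ell\rho^{-(h+1)(\ell-1)},\qquad\pi(Cb\ell)^\ell\rho^{-(h+2)(\ell-1)}.$$
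Their means are $v^T\Sigma v'$, $0$ and $0$. Apply (9) to each.

If $v,v',\theta$ are supported in $D$, the third term vanishes and the first two bounds hold with $\rho^{-h(\ell-1)}$. This gives the last assertion. ∎

For integers $h,k\ge0$ with $h+k\le s$, put $\bar k=\max(k,m)$ and
$$\epsilon_{h,k}=\frac{d_{\bar k}}{n\rho^{\min(h,s-\bar k)+2}},\qquad\Phi_{h,k}(b)=\sqrt{\epsilon_{h,k}}\,(\sqrt\rho\,\sigma+\omega_hb).$$
Here $\omega_0=m^{-1/2}$, and $\omega_h=1$ for $h\ge1$. Call $(h,k)$ *admissible* if $\epsilon_{h,k}\le c_0$. Every pair $(0,k)$ is admissible by assumption.

**Lemma 3.** There is a constant $C_*$ such that, for all small enough $c_0$, the following holds with probability at least $1-Ce^{-t}$. For every admissible $(h,k)$, every $F\supseteq S$ with $|F\setminus S|\le5k$, and every $D\subset F$ with $|D|=h$,
$$\|(\Gamma^D-\Sigma)_{FF}\|_{\rm op}\le\kappa/18,\qquad|g^D_F|_2\le C_*\Phi_{h,k}(|\theta_{D^c}|_2).\tag{14}$$

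*Proof.* Fix $k$. There are at most $(ep/\bar k)^{5\bar k}$ sets $F$, and each has at most $2^{6s}$ subsets $D$. The unit sphere of $\mathbb R^F$ has a $1/4$-net of size at most $9^{6s}$. Each norm in (14) is at most twice the corresponding maximum over net points.

In total there are at most $e^{Cd_{\bar k}}$ choices of $(F,D,v,v')$. Apply Lemma 2 to each with $u=(C+1)d_{\bar k}$. If $h=s$, then $k=0$ and $D=F=S$, so the last assertion of that lemma applies. In all cases we may therefore take $z=u/(n\rho^{\min(h,s-1)+2})$.

Since $h\le s-k$,
$$\min(h,s-1)-\min(h,s-\bar k)\le\bar k-\max(k,1)\le m-1.$$
As $\rho^{m-1}\ge1/e$, this gives $z\le C'\epsilon_{h,k}\le C'c_0$. The total failure probability is at most $6(s+1)e^{-st}\le12e^{-t}$. For small $c_0$ we obtain the first bound in (14), and the second bound for $h\ge1$.

For $h=0$ we need the extra factor $\omega_0$. Put $N=n\rho^2$. By Lemma 2, the coordinates of $g^\emptyset$ satisfy the hypothesis of Lemma 1 with
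$$\phi(u)=C\frac uN\Big(\rho\sigma^2+\Big(\pi+\frac uN\Big)|\theta|_2^2\Big).$$
The required range of $u$ is covered because $u_1\le2d_1\le N$.

Apply Lemma 1 with $(J,L)=(S,s)$ and with $(J,L)=([p],\bar k)$. In both cases $Lu_L\le3d_{\bar k}\le N$ and $L\ge m$. Hence $\pi+u_L/N\le2/m$. Since $|F\setminus S|\le5\bar k$,
$$|g_F^\emptyset|_2^2\le C\frac{d_{\bar k}}N\Big(\rho\sigma^2+\frac{|\theta|_2^2}{m}\Big),$$
simultaneously for all $k$ and $F$. ∎

We also require $\sqrt{c_0}\le\kappa/(192C_*)$.

### 5.2 The estimator

Put $\|g\|_{A,k}=\max_{|J|\le2k}|g_{A\cup J}|_2$. This is a convex function of $g$ that can be evaluated by sorting.

Start from $\beta=0$ and $r=r_0:=2\kappa^{-1/2}(|y|_2/\sqrt n+2\sigma)$. Repeat the following steps.

1. Let $k$ be the largest integer in $\{0,\dots,s\}$ with $T_{s-k}(\beta)\le r$. Put $A=\mathrm{top}_{s-k}(\beta)$ and $\lambda=\kappa r/48$.
2. Find $h\le s-k$ such that $(h,k)$ is admissible and $C_*\Phi_{h,k}(T_h(\beta)+r)\le\lambda$. If there is none, stop and output $\hat\theta=\beta$.
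3. With $D=\mathrm{top}_h(\beta)$, compute
$$\tilde\beta\in\arg\min\big\{|\beta'_{A^c}|_1:\ \|\gamma^D-\Gamma^D\beta'\|_{A,k}\le\lambda\big\}.\tag{15}$$
If there is no minimizer, stop and output $\beta$.
4. Replace $\beta$ by the restriction of $\tilde\beta$ to $\mathrm{top}_s(\tilde\beta)$, and replace $r$ by $r/2$.

Since $\Phi_{h,k}\ge\sigma/\sqrt n$, the number of iterations is $O(\log(2+r_0\sqrt n/\sigma))$.

### 5.3 The invariant

We show that $|\beta-\theta|_2\le r$ throughout.

By (9) and $t\le c_0n$, with probability at least $1-4e^{-t}$ we have $|X\theta|_2^2/n\ge\kappa|\theta|_2^2/4$ and $|\xi|_2^2/n\le4\sigma^2$. Then $r_0\ge|\theta|_2$. Work on this event and on the event of Lemma 3, and assume the invariant holds at the start of an iteration.

**The set $A$ has few false positives.** We claim that
$$|A\setminus S|\le k,\qquad|S\setminus A|\le2k.\tag{16}$$
This is clear if $k=s$. Otherwise $T_{s-k-1}(\beta)^2>r^2$. As $\beta$ is $s$-sparse, the left side is a sum of at most $k+1$ squares, each at most $\min_{j\in A}\beta_j^2$. So $\beta_j^2>r^2/(k+1)$ for all $j\in A$.

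If $k+1$ of these indices were outside $S$, then $|\beta-\theta|_2>r$, a contradiction. This proves the first inequality. The second follows from $|S\setminus A|=k+|A\setminus S|$.

**The error is halved.** We have $|\theta_{D^c}|_2\le T_h(\beta)+r$. So (14), (16) and step 2 show that $\theta$ is feasible in (15).

Let $\theta+\Delta$ be any feasible point whose objective is at most that of $\theta$. With $J_0=S\cup A$,
$$|\Delta_{J_0^c}|_1\le|\Delta_{S\setminus A}|_1\le\sqrt{2k}\,|\Delta|_2.$$
If $k=0$, then $\Delta$ is supported on $J_0$. Otherwise split $J_0^c$ into blocks $J_1,J_2,\dots$ of size $2k$, the last possibly smaller, in decreasing order of $|\Delta_j|$. Then $\sum_{l\ge2}|\Delta_{J_l}|_2\le|\Delta_{J_0^c}|_1/\sqrt{2k}\le|\Delta|_2$.

In both cases $\sum_{l\ge0}|\Delta_{J_l}|_2\le3|\Delta|_2$. Feasibility gives $|(\Gamma^D\Delta)_{J_l}|_2\le2\lambda$ for every $l$. Hence
$$\Delta^T\Gamma^D\Delta\le6\lambda|\Delta|_2.\tag{17}$$

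Each set $J_0\cup J_l\cup J_{l'}$ is an allowed $F$ in Lemma 3. Therefore
$$|\Delta^T(\Gamma^D-\Sigma)\Delta|\le\frac{\kappa}{18}(3|\Delta|_2)^2=\frac\kappa2|\Delta|_2^2.$$
With (17), this gives $|\Delta|_2\le12\lambda/\kappa=r/4$.

The set of such points is thus nonempty and compact, so a minimizer exists and $|\tilde\beta-\theta|_2\le r/4$. The new $\beta$ is a nearest $s$-sparse vector to $\tilde\beta$, so it is within $r/2$ of $\theta$. This proves the invariant.

### 5.4 The final radius

The algorithm stops in step 2. Let $r$ and $k$ be the final values. For every admissible $(h,k)$,
$$\kappa r/48<C_*\Phi_{h,k}(T_h(\beta)+r).$$
We have $T_h(\beta)\le T_h(\theta)+r$ and $T_{s-k}(\beta)\le r$. Also $2C_*\sqrt{c_0}\,r\le\kappa r/96$. Hence
$$r\le C\,\Phi_{h,k}(T_h(\theta))\qquad\text{if $(h,k)$ is admissible,}\tag{18}$$
$$r\le C\,\Phi_{s-k,k}(0)\qquad\text{if $(s-k,k)$ is admissible.}\tag{19}$$

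To prove (5), put $h'=\min(h,s-k)$. Then $\epsilon_{h',k}\le d_s/(n\rho^{h+2})\le c_0$. Use (18) if $h'=h$, and (19) otherwise.

To prove (4), note that $(s-k,k)$ is admissible exactly when $\bar k\notin\mathcal K^+$. In that case (19) gives
$$r^2\le\frac{C\sigma^2d_{\bar k}}{n\rho^{s-\bar k+1}}.\tag{20}$$
It remains to show that $r^2\le C\tau^2(|\theta|_2)d_{\bar k}/n$ in all cases.

* If $m<s$, then $1/m\le2\pi$, and (18) with $h=0$ gives the bound.
* If $m=s$, then $\bar k=s\notin\mathcal K^+$, and (20) gives the bound.

So $r^2$ is at most $C$ times the term with index $\bar k$ in $\psi^2_{\mathcal K^+}(|\theta|_2)$. ∎

**The noiseless case.** If $\sigma=0$ and $\mathcal K^+=\emptyset$, step 2 always succeeds with $h=s-k$. The same proof shows that the iterates converge geometrically to $\theta$.

## 6. Proofs of Theorem 3 and Corollary 4

**Lemma 4.** Let $u,v$ be vectors with $|v|_2\le r$ and $|u^Tv|\le1/4$. Put $\Lambda_0=I+r^2uu^T$ and $\Lambda_1=\Lambda_0+uv^T+vu^T$. Then
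$$\mathrm{KL}\big(N(0,\Lambda_1)\,\|\,N(0,\Lambda_0)\big)\le4|u|_2^2|v|_2^2.$$

*Proof.* Put $\alpha=u^Tv$ and $F=|u|_2^2|v|_2^2\ge\alpha^2$. The two determinants are
$$e_0=1+r^2|u|_2^2,\qquad e_1=(1+\alpha)^2+|u|_2^2(r^2-|v|_2^2)\ge9/16.$$
So $e_0-e_1=F-\alpha^2-2\alpha$. Since $\Lambda_0^{-1}u=u/e_0$,
$$2\,\mathrm{KL}=\frac{2\alpha}{e_0}+\log\frac{e_0}{e_1}\le\frac{2\alpha}{e_0}+\frac{e_0-e_1}{e_1}=\frac{F-\alpha^2}{e_1}+\frac{4\alpha^2-2\alpha(F-\alpha^2)}{e_0e_1}.$$
The right side is at most $4F/e_1\le8F$. ∎

We prove the first assertion of Theorem 3 for finite $B$. The case $B=\infty$ follows by monotonicity.

### 6.1 Two families of perturbations

An alphabet of size $Q\ge4$ admits a code of length $l$, minimum Hamming distance at least $l/4$, and size $M\ge\max(4,Q^{l/4})$. Indeed, a ball of radius $l/4$ has at most $2^lQ^{l/4}\le Q^{3l/4}$ points, and the constant words form a code of size $Q$.

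Put $b=B/2$ and let $0<r\le b/8$. In each family, $H=H_1\sqcup H_2$ is a set of $h$ coordinates, $h_i=|H_i|$, and the vectors $\delta$ are indexed by such a code.

**Family A ($1\le k\le s$).** Take $h=s-k$ and $H_2=\emptyset$. Choose $k$ disjoint blocks of size $\lfloor(p-h)/k\rfloor$ outside $H$. The vector $\delta$ has one entry $\pm r/\sqrt k$ in each block and is zero elsewhere. Here $Q\ge\max(4,p/(2k))$, so $\log M\ge ck\log(ep/k)$.

**Family B ($s\ge8$).** Take $h=s$. Let $H_2$ consist of $\lfloor s/8\rfloor$ blocks of size four, so $s/4\le h_2\le s/2$. On each block $\delta$ equals $(\varepsilon,-\varepsilon,\varepsilon',-\varepsilon')\,r/\sqrt{h_2}$ for two signs $\varepsilon,\varepsilon'$. It is zero outside $H_2$. Here $Q=4$, so $\log M\ge cs$.

In both families $|\delta|_2=r$, and distinct vectors are at distance at least $r/\sqrt2$.

First suppose $h\ge1$. Put $f=b/\sqrt h$, $\theta^0=f\mathbf 1_H$ and $a=\mathbf 1_{H_1}/(fh_1)$. The model indexed by $\delta$ is
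$$\theta=\theta^0+\delta,\qquad x=G-a\,\delta^TG,\qquad G\sim N(0,I_p).$$
Since $h_1\ge h/2$, we have $|a|_2r\le\sqrt2/8$. So the covariance of $x$ has eigenvalues in $[1/2,2]$. Also $\theta$ is $s$-sparse and $|\theta|_2\le B$. Because $a^T\theta^0=1$ and $a^T\delta=0$, the response is $y=(\theta^0)^TG+\xi$.

### 6.2 The information in one row

Fix the observed set $O$ of a row. Let $L=|H\setminus O|$, $N_i=|H_i\cap O|$ and $V=\sigma^2+f^2L$.

The invertible map
$$(x_O,y)\mapsto\big(x_O,\ (y-(\theta^0_O)^Tx_O)/\sqrt V\big)$$
does not depend on $\delta$. Its value is $G'+u\,\delta^TG$, where
$$G'=\Big(G_O,\frac{(\theta^0_{O^c})^TG_{O^c}+\xi}{\sqrt V}\Big)\sim N(0,I),\qquad u=\Big(-a_O,\frac{N_1}{h_1\sqrt V}\Big).$$
Its covariance is the matrix $\Lambda_1$ of Lemma 4, with
$$v=E[G'\,\delta^TG]=\Big(\delta_O,\frac{(\theta^0_{O^c})^T\delta_{O^c}}{\sqrt V}\Big).$$

Bessel's inequality gives $|v|_2\le r$. The supports of $a$ and $\delta$ are disjoint, and $|\delta_j|\le f/4$ on $H$. Hence $|u^Tv|\le f^2L/(4V)\le1/4$.

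The vector $u$ does not depend on $\delta$. By Lemma 4, the law of the row therefore has divergence at most $4|u|_2^2|v|_2^2$ from a law common to all $\delta$.

If $L\ge1$, then $L+N_1\le h$ gives
$$|u|_2^2\le\frac{N_1}{f^2h_1^2}\Big(1+\frac{N_1}L\Big)\le\frac{4N_1}{b^2L}.$$
If $L=0$, then $|u|_2^2\le2/b^2+1/\sigma^2$. So in all cases
$$|u|_2^2\le\frac{8N_1}{b^2(L+1)}+\frac{\mathbf 1\{L=0\}}{\sigma^2}.\tag{21}$$

We now average over the mask, using $E[1/(1+\mathrm{Bin}(j,\pi))]\le1/((j+1)\pi)$.

**Family A.** Here $|v|_2^2=|\delta_O|_2^2$ has mean $\rho r^2$ and is independent of the mask on $H$. Also
$$E\frac{N_1}{L+1}=h\rho\,E\frac1{1+\mathrm{Bin}(h-1,\pi)}\le\frac\rho\pi.$$
Thus
$$E|u|_2^2|v|_2^2\le r^2\Big(\frac{8\rho^2}{\pi b^2}+\frac{\rho^{s-k+1}}{\sigma^2}\Big).\tag{22}$$

**Family B.** The entries of $\delta$ sum to zero. Hence $|(\theta^0_{O^c})^T\delta_{O^c}|\le fr\min(L,N_2)/\sqrt{h_2}$, which gives $|v|_2^2\le2r^2N_2/h_2$. Also
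$$E\frac{N_1N_2}{L+1}=h_1h_2\rho^2\,E\frac1{1+\mathrm{Bin}(s-2,\pi)}\le\frac{h_2\rho^2}\pi.$$
Thus
$$E|u|_2^2|v|_2^2\le2r^2\Big(\frac{8\rho^2}{\pi b^2}+\frac{\rho^s}{\sigma^2}\Big).\tag{23}$$

**Family A with $h=0$.** Take $\theta=\delta$ and $x=G$. Lemma 4 applies to $(x_O,y/\sigma)$ with $u=(0,1/\sigma)$ and $v=(\delta_O,0)$. Then $E|u|_2^2|v|_2^2=\rho r^2/\sigma^2$.

### 6.3 Fano's inequality

Draw $\delta$ uniformly from one family. Let $I(\eta)$ be its mutual information with the data, given the value $\eta$ of the mask. This is at most the average divergence from any law common to all $\delta$. So it is at most the average over $\delta$ of $4\sum_i|u_i|_2^2|v_i|_2^2$, where $i$ runs over the rows.

An estimate within $r/3$ of $\theta$ identifies $\delta$. Since $M\ge4$, Fano's inequality gives, for any event $\Omega$ determined by the mask,
$$P(|\hat\theta-\theta|_2>r/3)\ge\frac{P(\Omega)}2-\frac{E[I(\eta)\mathbf 1_\Omega]}{\log M}.$$
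This exceeds $1/4$ if $P(\Omega)\ge9/10$ and $E[I(\eta)\mathbf 1_\Omega]\le\frac18\log M$.

Take $\Omega$ to be the whole space, and choose $r$ as large as the bounds of Section 6.2 allow. We obtain $\mathcal R(B)^2\ge c\min(B^2,R)$ for each of the following values of $R$:
$$R_0=\frac{\sigma^2s\log(ep/s)}{n\rho},$$
$$R_k=\frac{k\log(ep/k)}n\min\Big\{\frac{\pi B^2}{\rho^2},\frac{\sigma^2}{\rho^{s-k+1}}\Big\}\quad(1\le k<s),$$
$$R'=\frac sn\min\Big\{\frac{\pi B^2}{\rho^2},\frac{\sigma^2}{\rho^s}\Big\}\quad(s\ge8).$$
The term $k=s$ of (3) is at most $CR_0$. For $k<s$, the $k$th term is at most $C(R_0+R_k+R')$. The summand $R'$ is not needed when $s<8$.

If $k\in\mathcal K^-$, let $\Omega$ be the event that no row is complete on $H$. In both families $P(\Omega)\ge1-n\rho^h\ge9/10$. On $\Omega$ the last term of (21) vanishes in every row. So the terms involving $\sigma$ drop out of (22), (23), $R_k$ and $R'$. This replaces the minimum in (3) by $\tau^2(B)$ and proves the first assertion.

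### 6.4 The second assertion

Let $n\rho^s\le s/2$. Take $\Sigma=I$, $|H|=s$ and $\theta=f\mathbf 1_H+\delta$, where $\delta$ has independent $N(0,A^2)$ entries on $H$ and is zero elsewhere.

Subtract $f\sum_{j\in H\cap O}x_j$ from each response. Given $\delta$, $O$ and $x_O$, the result has law
$$N\big(\delta_O^Tx_O,\ \sigma^2+|(f\mathbf 1_H+\delta)_{O^c}|_2^2\big).$$
If $H\not\subset O$, the total variation distance between this law and its version with $\delta=0$ tends to zero as $f\to\infty$. By dominated convergence, the joint law of $\delta$ and the data is within $o(1)$ of a law under which all such rows are generated with $\delta=0$.

By Markov's inequality, with probability at least $1/2$ fewer than $s$ rows are complete on $H$. Then some unit vector $e$ supported on $H$ is orthogonal to all of them. Under the modified law, $e^T\delta$ is still $N(0,A^2)$ given the data.

So for any estimator and any $r$, the average probability that $|\hat\theta-\theta|_2>r$ is at least $\frac12(1-r/A)-o(1)$. Take $A=4r$ and $f$ large. ∎

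### 6.5 Proof of Corollary 4

Theorem 2, the estimator $0$ and Theorem 3 give
$$c\min(B,\psi_{\mathcal K^-})\le\mathcal R(B)\le C\min(B,\psi_{\mathcal K^+}).$$
For every $\mathcal K$ we have $\psi^2\le\psi_{\mathcal K}^2\le\tau^2d_s/n$.

*Case 1.* If $m<k\le s$, then $d_k\le(k/m)d_m\le2\pi kd_m$, and $\pi k\rho^{k-1}\le1$. Hence
$$d_m/e\le\max_{1\le k\le s}d_k\rho^{k-1}\le2d_m.$$
It follows that $\mathcal K^+=\emptyset$ and $\psi^2(\infty)\asymp\sigma^2d_m/(n\rho^s)$. This gives (6).

*Case 2.* If $k\in\mathcal K^+$, then $d_k\sigma^2/(n\rho^{s-k+1})>c_0\rho\sigma^2\ge\psi^2$. So the $k$th minimum in (3) already equals $\tau^2$, and $\psi_{\mathcal K^+}=\psi$.

*Case 3 and (7).* Take $k=\lceil s/2\rceil$, so that $d_k\ge d_s/2$. In case 3, the $k$th minimum in (3) equals $\tau^2$. If $n\rho^{\lfloor s/2\rfloor}\le1/10$, then $k\in\mathcal K^-$. In either case the lower bound matches $\min(B^2,\tau^2d_s/n)$. ∎

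## 7. Proof of Theorem 5

Put $\gamma=Z^Ty/n$, $\Gamma=Z^TZ/n-\operatorname{diag}(\hat\sigma_j^2)$, $\zeta=\xi-\Xi\theta$ and $b=\sigma+|\theta|_2$. The score $g=\gamma-\Gamma\theta$ satisfies
$$g_j=g'_j+(\hat\sigma_j^2-\sigma_j^2)\theta_j,\qquad g'_j=\frac1n\sum_iX_{ij}\zeta_i+\frac1n\sum_i(\Xi_{ij}\zeta_i-E\,\Xi_{ij}\zeta_i).$$
The first sum is $Cb/\sqrt n$-subgaussian, and (9) applies to the second. So $P(|g'_j|>Cb\sqrt{u/n})\le6e^{-u}$ for $1\le u\le n$.

The same two inequalities control the entries of $X^T\Xi/n$ and $\Xi^T\Xi/n$. With probability at least $1-Ce^{-t}$ we therefore have
$$|\Gamma-\Psi|_\infty\le\mu_1,\qquad|g|_\infty\le\mu_1b,\qquad\mu_1:=C\sqrt{(t+\log p)/n}.$$

On the cones, $|\Delta|_1^2\le4s|\Delta|_2^2$, so $\kappa_1(s)\ge\kappa/(4s)$. The sample-size condition gives $\mu_1\le\kappa/(64s)\le\kappa_1(s)/16$. These are the only facts used in (11) and (12). Hence the iteration of Section 4, run on $(\gamma,\Gamma)$ with $h=0$, returns a number $b_{L+1}\in[b,3b]$.

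Apply Lemma 1 to $g'$ with $J=[p]$ and $L=s$. Since $t+\log p\le d_s$, we obtain $\|g\|_{\emptyset,s}\le C_1b\sqrt{d_s/n}$ with probability at least $1-Ce^{-t}$.

Let $\hat\theta$ solve (15) for $(\gamma,\Gamma)$ with $A=\emptyset$, $k=s$ and $\lambda=C_1b_{L+1}\sqrt{d_s/n}$. Then $\theta$ is feasible, so $\Delta=\hat\theta-\theta$ lies in $C_S$ and satisfies (17). Therefore
$$\frac\kappa2|\Delta|_2^2\le\Delta^T\Psi\Delta-\mu_1|\Delta|_1^2\le\Delta^T\Gamma\Delta\le6\lambda|\Delta|_2.$$
This proves the case $q=2$. The bound $|\Delta|_1\le2\sqrt s|\Delta|_2$ and interpolation give $1\le q\le2$. ∎
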